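\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{case}{Case}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\length}{length}

\title[Stable sheaves with the smallest first Chern class]
{The third Chern character of stable sheaves
with the smallest first Chern class}
\author{Claude}
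\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayer, Macr\`i and Toda conjectured an upper bound for $\ch_3$
of a slope stable sheaf whose first Chern class $H$ generates
the Picard group of a 3-fold. Toda proved it for Calabi-Yau 3-folds
which satisfy $\dim\lvert H\rvert\ge \frac76H^3-3$ and a Castelnuovo
type inequality. We remove the second assumption, and weaken
the first to $\dim\lvert H\rvert\ge \frac16H^3+O((H^3)^{2/3})$.
With neither assumption, we prove the bound up to an error
$(H^3)^{2/5}$. We also show that the conjecture is false
if the Calabi-Yau condition is dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and result}
Bayer, Macr\`i and Toda~\cite{BMT} proposed a Bogomolov-Gieseker (BG)
type inequality for the third Chern character of tilt semistable
objects on a 3-fold. Its basic special case can be stated in terms of
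sheaves only
(cf.~\cite[Conjecture~7.2.3]{BMT}, \cite[Conjecture~1.1]{Tod}):

\begin{conj}\label{conj}
Let $X$ be a smooth complex projective 3-fold with
$\Pic(X)=\mathbb{Z}[H]$ and $H$ ample. If $E$ is a torsion free
slope stable sheaf with $c_1(E)=[H]$ and $\ch_2(E)H>0$, then
\begin{align}\label{ineq:conj}
\ch_3(E)\le \frac{\ch_2(E)H}{3\ch_0(E)}.
\end{align}
\end{conj}

Toda~\cite[Theorem~1.2]{Tod} proved this for a Calabi-Yau 3-fold
under two assumptions. The first is
\begin{align}\label{toda1}
\dim\lvert H\rvert\ge \frac76H^3-3.
\end{align}
The second is the Castelnuovo type inequality
$\chi(\oO_C)\ge H^3/6-C\cdot H$ for all one dimensional subschemes
$C$ of degree less than $H^3/2$. Our main result needs neither of them.

\begin{thm}\label{thm:main}
Let $X$ be any smooth projective Calabi-Yau 3-fold with
$\Pic(X)=\mathbb{Z}[H]$ and $H$ ample, and let $E$ be as in
Conjecture~\ref{conj}. Then either (\ref{ineq:conj}) holds, or
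the integer $\chi(E)=\ch_3(E)+c_2(X)H/12$ is positive and
\begin{align}\label{ineq:main}
\ch_3(E)\cdot\max\left\{9\chi(E),\ 2\chi(E)^{3/2}\right\}\le H^3+1.
\end{align}
\end{thm}

Since $\ch_3(E)\in\frac16\mathbb{Z}$, the second alternative
can often be excluded.

\begin{cor}\label{cor:exact}
Let $X$ be as in Theorem~\ref{thm:main}. Conjecture~\ref{conj}
holds for $X$ if $H^3\le 6$, or if
\begin{align}\label{assum}
\dim\lvert H\rvert\ge
\min\left\{\frac56H^3-\frac13,\ \
\frac16H^3+(3H^3+3)^{2/3}-1\right\}.
\end{align}
In particular, it holds under the assumption (\ref{toda1}) alone.
\end{cor}

Note that $\dim\lvert H\rvert\ge H^3/6-1$ is automatic, so
(\ref{assum}) only asks for a term of lower order.
For the remaining Calabi-Yau 3-folds we have the following:

\begin{cor}\label{cor:all}
For every $X$ and $E$ as in Theorem~\ref{thm:main},
\begin{align*}
\ch_3(E)\le\max\left\{\frac{\ch_2(E)H}{3\ch_0(E)},\ (H^3)^{2/5}\right\}.
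\end{align*}
In particular, a one dimensional subscheme of $X$ of degree
$d\le \frac12H^3-3(H^3)^{2/5}$ has arithmetic genus at most
$1+\frac23d$.
\end{cor}

Conjecture~\ref{conj} predicts this genus bound for $d<H^3/2$.
We do not settle the conjecture for all Calabi-Yau 3-folds
(cf.~Remark~\ref{rmk:ex}). In its stated generality, however,
it is false, and even a bound of $\ch_3(E)$ by a fixed multiple
of $H^3$ is impossible.

\begin{thm}\label{thm:counter}
For any $C>0$, there are a smooth projective 3-fold $X$ with
$\Pic(X)=\mathbb{Z}[H]$ and $H$ ample, and a slope stable vector
bundle $E$ of rank five on $X$, such that
\begin{align*}
c_1(E)=[H],\quad 0<\ch_2(E)H\le\frac{1}{10}H^3,\quad
\ch_3(E)>C\cdot H^3.
\end{align*}
\end{thm}

\subsection{Relation to earlier work}
After~\cite{Tod}, versions of the inequality of~\cite{BMT} without
a correction term were proved for some individual Calabi-Yau 3-folds,
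notably the quintic~\cite{Li} and the $(2,4)$ complete
intersection~\cite{Liu}. A version with a correction term was proved
for many families in~\cite{FKLR}, and for all 3-folds by
Li, Liu, Perry and Zhao~\cite{LLPZ}. Because of the correction
term, these last results do not give (\ref{ineq:conj}).
For instance, the genus bound in~\cite{LLPZ} has the error
$660m^{8/3}H^3$, where $mH$ is very ample.\footnote{The bound
$\ch_3(E)\le H^3/(6\ch_0(E)^2)$ is asserted in~\cite{CL} with no
condition on $\ch_2(E)$. In that form it fails for $I_C(H)$ when
$g(C)>C\cdot H+1$, and we do not use it.}
The counterexamples to the conjecture of~\cite{BMT} in~\cite{Sch},
\cite{MS} have Picard rank at least two, so they do not concern
Conjecture~\ref{conj}.

The proof of Theorem~\ref{thm:main} starts from Toda's universal
extension. We then follow the strategy of~\cite{LLPZ}: reduce modulo
$p$, apply a weak BG type inequality to the Harder-Narasimhan (HN)
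factors of the Frobenius pull-back, and let $p\to\infty$.
The new ingredient is Proposition~\ref{prop:measure}, which describes
the two ends of the limiting distribution of the HN slopes in terms
of the rank and the number of sections. It uses the second fundamental
form of the Cartier connection, as in the study of slope stability
in~\cite{MR}, \cite{Lan}. Theorem~\ref{thm:counter} combines divisors
with negative normal bundle, as in~\cite{Sch}, \cite{MS}, with the
Godeaux-Serre construction of free quotients.

\subsection{Notation and convention}
A Calabi-Yau 3-fold has trivial canonical bundle and $h^1(\oO_X)=0$.
We write $F(j)=F\otimes\oO_X(jH)$ and
\begin{align*}
n=H^3,\quad c=\frac{c_2(X)H}{12},\quad \tau=2+\frac3n,\quad
v_i^{\beta}(F)=\frac{H^{3-i}(e^{-\beta H}\ch(F))_i}{n}.
\end{align*}
We set $v_i=v_i^0$, $r=v_0$ and $\mu=v_1/r$.
A slope stable sheaf is always torsion free.
For a pure two dimensional sheaf $Q$ we set $\nu(Q)=v_2(Q)/v_1(Q)$,
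and $\nu_{\max}(Q)$ is the maximum of $\nu$ on its non-zero subsheaves.
Finally $\DD=\mathbf{R}\hH om(-,\oO_X)[1]$.

\section{Proof of Theorem~\ref{thm:main}}
In this section $X$ is as in Theorem~\ref{thm:main}. By Yau's theorem
$\Omega_X$ is slope semistable, so $c\ge0$. The Riemann-Roch theorem
and the Kodaira vanishing give
\begin{align}\label{RR}
\chi(F)=nv_3(F)+cv_1(F),\quad \dim\lvert H\rvert=\frac n6+c-1.
\end{align}

\subsection{Some lemmas}
\begin{lem}\label{lem:dual}
Let $E$ be a slope stable sheaf of rank $R$ with $c_1(E)=[H]$ and
$h^0(E)=R+R'$, where $R'>0$. Then there are a slope stable sheaf
$E^{\dag}$ of rank $R'$ with $c_1(E^{\dag})=[H]$ and an exact triangle
\begin{align*}
E^{\dag}\to\widetilde E\to\oO_X^{\oplus (R+R')}[1],
\end{align*}
where $\widetilde E$ is the truncation of $\DD(E)$ in degrees $\le0$.
\end{lem}
\begin{proof}
Let $e\colon H^0(E)\otimes\oO_X\to E$ be the evaluation map.
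A globally generated torsion free sheaf with $c_1=0$ is trivial.
Since $h^0(E)>R$, the image of $e$ therefore has positive degree,
and $e$ is surjective in codimension one by the stability of $E$.
So $K=\ker e$ has rank $R'$ and $c_1(K)=-[H]$. A saturated subsheaf
of $K$ of degree zero would be a direct summand of
$H^0(E)\otimes\oO_X$, whereas $H^0(K)=0$. Hence all non-zero
subsheaves of $K$ have $v_1\le-1$, and $K$ is slope stable.

Let $L$ be the cone of $e$. Then $\DD(L)$ lies in degrees $\ge0$,
and $E^{\dag}=\hH^0(\DD(L))$ fits into the required triangle.
It agrees with $K^{\vee}$ in codimension one. If $T$ is a sheaf of
dimension $\le1$, then $\DD(T)$ lies in degrees $\ge1$, so
$\Hom(T,E^{\dag})=\Hom(L,\DD(T))=0$. Thus $E^{\dag}$ is torsion free
and slope stable.
\end{proof}

For a reduced divisor $D$, the Jacobian ideal $J_D\subset\oO_D$ is
defined by requiring that $J_D(D)$ is the image of $T_X\to\oO_D(D)$.
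If $D$ is prime, let $j(D)$ be the $H$-degree of the divisorial part
of the pull-back of $J_D$ to the normalization of $D$.

\begin{lem}\label{lem:jac}
A prime divisor $D\in\lvert kH\rvert$ satisfies
$j(D)\le(1+\tau)k^2n$.
\end{lem}
\begin{proof}
Cut $D$ by a general surface, and consider a branch of the resulting
curve with multiplicity $e$ and conductor exponent $\gamma$.
The Jacobian ideal of the curve has order $\gamma+e-1$ on this branch
(cf.~\cite{Pie}), and $\gamma\ge e(e-1)\ge2(e-1)$. So $j(D)$ is at most
$3/2$ times the degree of the conductor. For a resolution
$\widetilde D\to D$, the adjunction formula gives
\begin{align*}
j(D)\le\frac32\left(k^2n-K_{\widetilde D}H\right).
\end{align*}
If $K_{\widetilde D}H<0$, then $\chi(\oO_{\widetilde D})\le1$, and
the Kawamata-Viehweg vanishing gives
$0\le\chi(K_{\widetilde D}+H)\le1+(K_{\widetilde D}H+kn)/2$.
So $-K_{\widetilde D}H\le kn+2$ in any case, and
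$j(D)\le(3n+3)k^2$.
\end{proof}

\subsection{Reduction modulo $p$}
We spread out $X$, $H$ and the finitely many sheaves and morphisms
under consideration over the spectrum $\mathcal{S}$ of a finitely
generated subring of $\mathbb{C}$. After shrinking $\mathcal{S}$,
the geometric fibers are Calabi-Yau 3-folds with slope semistable
cotangent bundle, and the given slope stable sheaves stay slope stable.
Line bundles on the fibers lift to characteristic zero, as $h^2(\oO)=0$.
So the Picard group of each geometric fiber is generated by $H$.
We fix $m\ge3$ such that, on all fibers, $mH$ is very ample and the
twists by $mH$ of $T_X$, $\Omega_X$ and the given sheaves are
globally generated.

For a fixed $k$, Lemma~\ref{lem:jac} holds on the fibers over a dense
open subset of $\mathcal{S}$. Indeed, the prime divisors in
$\lvert kH\rvert$ are parametrized by a scheme of finite type over
$\mathcal{S}$. The number $j(D)$ is the degree of the exceptional
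divisor on the blow-up of $J_D$. By generic flatness it is constant on
the strata of a finite stratification, and a stratum which dominates
$\mathcal{S}$ contains a divisor of $X$.

We can thus choose a sequence of geometric closed fibers $X_p$, of
characteristic $p\to\infty$, such that for each $k$ Lemma~\ref{lem:jac}
holds on $X_p$ for $p\gg0$. We pass to subsequences freely.
All constants, including those in $O(-)$, are independent of $p$.

On $X_p$, slope semistability is preserved by the Frobenius
pull-back~\cite[Theorem~2.1]{MR}, so the classical BG inequality
holds~\cite[Theorem~3.2]{Lan}. This is the only place where
the characteristic enters the basic theory of tilt stability
in~\cite{BMT}, \cite{BMS} (see also~\cite{Sun},
\cite[Section~2]{LLPZ}). Let $\bB_{\beta}$ be the tilt of $\Coh(X_p)$
at the slope $\beta$, with the slope function
\begin{align*}
\nu_{\alpha,\beta}=\frac{v_2^{\beta}-\alpha^2r/2}{v_1^{\beta}},
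\quad\alpha>0.
\end{align*}
A subobject in $\bB_{\beta}$ of a sheaf is a sheaf, and line bundles
are tilt stable everywhere. We also use the following facts.

\begin{enumerate}
\item[(T1)] A $\nu_{\alpha,\beta}$-semistable object $F$ of finite slope
$t$ is semistable at all points of the semicircle with center $\beta+t$
and radius $\sqrt{\alpha^2+t^2}$. If its end points are
$\beta_-<\beta_+$, we say that $F$ is \emph{semistable along}
$(\beta_-,\beta_+)$. Then $F\in\bB_{\beta'}$ for
$\beta_-<\beta'<\beta_+$. If $F'$ is semistable along
$(\beta_-',\beta_+')$ with $\beta_-'<\beta_-<\beta_+'<\beta_+$, then
$\Hom(F,F')=0$, by comparing slopes where the semicircles cross.
\item[(T2)] Semistable objects satisfy $\Delta=v_1^2-2rv_2\ge0$.
Walls are locally finite, and the factors of an object which is
destabilized at a semicircular wall have smaller $\Delta$
\cite[Section~3]{BMS}.
\item[(T3)] If $F\in\bB_{\beta}$ has only finite HN slopes, there is a
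triangle $\widetilde F\to\DD(F)\to T_0[-1]$ with
$\widetilde F\in\bB_{-\beta}$ and $T_0$ a zero dimensional sheaf.
If $F$ is $\nu_{\alpha,\beta}$-semistable, then $\widetilde F$ is
$\nu_{\alpha,-\beta}$-semistable~\cite[Proposition~5.1.3]{BMT}.
\end{enumerate}

The next lemma plays the role of the weak inequality in~\cite{LLPZ}.
A quadratic error term is enough for us, and this allows an elementary
proof.

\begin{lem}\label{lem:weak}
There is a constant $C$ such that, for $\alpha\ge2$, any
$\nu_{\alpha,\beta}$-semistable object $F$ on $X_p$ of slope zero
satisfies
\begin{align*}
v_3^{\beta}(F)\le\frac{\alpha^2}{6}w+Cw^2,\quad w=v_1^{\beta}(F).
\end{align*}
\end{lem}
\begin{proof}
We first reduce to $\alpha=2$, by the method of~\cite{Mac}, \cite{BMS}.
On the curve $\nu_{\alpha,\beta}(F)=0$ we have $w^2=\Delta+\alpha^2r^2$,
and the derivative of $v_3^{\beta}-\alpha^2w/6$ with respect to
$\alpha^2$ is $-\Delta/(6w)\le0$. So a violation of the inequality
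persists when we decrease $\alpha$. If $F$ is destabilized at a wall,
one of its factors also violates the inequality. By (T2), a violating
object with the smallest $\Delta\in\frac1n\mathbb{Z}_{\ge0}$ therefore
stays semistable down to $\alpha=2$.

Let $\alpha=2$. After a twist, we may assume $\lvert\beta\rvert\le1/2$.
As $w\ge\max\{1,2\lvert r\rvert\}$, the formula (\ref{RR}) gives
$nv_3^{\beta}(F)=\chi(F)+O(w)$. By the Serre duality and (T3),
\begin{align*}
\chi(F)\le\hom(\oO,F)+\ext^2(\oO,F)=\hom(\oO,F)+\hom(\oO,\widetilde F).
\end{align*}
So it is enough to prove $\hom(\oO,F)=O(w^2)$.

By (T1), $F\in\bB_{-1}$ is $\nu_{\alpha_1,-1}$-semistable of slope
$\beta+1\le3/2$ for some $\alpha_1\in[1,2]$. Let $A\subset F$ be the
image in $\bB_{-1}$ of $\Hom(\oO,F)\otimes\oO$. Choose a monomorphism
$\oO^{\oplus l}\to A$ with $l$ maximal, and let $Z$ be its cokernel.
Then $l\le v_1^{-1}(F)=O(w)$. By the maximality, each composition
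$\oO\to A\to Z$ has a non-zero kernel. Any non-zero subobject of $\oO$
has $v_1^{-1}=1=v_1^{-1}(\oO)$, so we obtain $v_1^{-1}(Z)=0$.
Thus $T=\hH^0(Z)$ has dimension $\le1$, and $\hH^{-1}(Z)=M(-1)$ where
$M$ is zero or slope semistable of degree zero. The semistability of
$F$, applied to $A$, gives
\begin{align*}
v_2(T)-v_2(M)+\frac{\alpha_1^2}{2}r(M)\le3l.
\end{align*}
The three summands are non-negative, so each is $O(w)$.

By (T1) we have $\Hom(\oO(m),A)\subset\Hom(\oO(m),F)=0$. Restricting
to a general $S\in\lvert mH\rvert$, we obtain
\begin{align*}
\hom(\oO,F)=\hom(\oO,A)\le l+\length(T|_S)+h^1(M(-1)|_S).
\end{align*}
The first two terms and $\chi(M(-1)|_S)$ are $O(w)$. By the Serre
duality on $S$, it remains to show $h^0(N)=O(w^2)$ for $N=M(-1)|_S$
and for $N=(M|_S)^{\vee}(m+1)$.

Let $Q$ be a torsion free quotient of $M|_S$ of rank $\rho$ and
$H$-degree $q$, and let $M'$ be the kernel of $M\to Q$. Since
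$M(-m)\subset M'\subset M$, the slopes of the HN factors of $M'$ lie in
$[-m,0]$. As $v_1(M')=-m\rho$, the classical BG inequality gives
\begin{align*}
v_2(M)-\frac qn+\frac{m^2\rho}{2}=v_2(M')\le\frac{m^2\rho}{2}.
\end{align*}
So $q\ge nv_2(M)$. It follows that the ranks and the $mH$-degrees of
all subsheaves of $N$ are bounded above by an integer $w'=O(w)$.
For $i\ge0$, let $N_i\subset N(-im)$ be the subsheaf generated by the
global sections. Its restriction to a general curve in
$\lvert mH|_S\rvert$ is a globally generated bundle, so it has at most
$2w'$ independent sections. Hence
$h^0(N(-im))\le h^0(N(-(i+1)m))+2w'$. As $N_i=0$ for $i>w'$, we
conclude $h^0(N)\le2w'(w'+1)$.
\end{proof}

The following bound on walls is standard in restriction theorems
(cf.~\cite{Fey}).

\begin{lem}\label{lem:torsion}
Let $Q$ be a pure two dimensional sheaf on $X_p$ which is an
$\oO_D$-module for an effective divisor $D\in\lvert kH\rvert$.
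Suppose that $\nu_{\max}(Q)\le t$ and $k<2\max\{\alpha,-t\}$.
Then all the $\nu_{\alpha,0}$-HN slopes of $Q$ are at most $t$.
\end{lem}
\begin{proof}
We may assume that $Q$ is a $\nu$-semistable sheaf. Then it is
semistable along large semicircles with center $\nu(Q)$. Suppose that
$A\to Q$ defines its largest wall $(\beta_-,\beta_+)$. Then $A$ is a
sheaf of positive rank. By (T1) we have $\mu_{\min}(A)\ge\beta_+$, and
the kernel $K=\hH^{-1}(Q/A)$ has $\mu_{\max}(K)\le\beta_-$. The non-zero
map $A(-D)\to A$ factors through $K$, so $\beta_+-\beta_-\le k$.
The semicircle with center $\nu(Q)$ through $(\alpha,0)$ has diameter
larger than $k$, so $Q$ is $\nu_{\alpha,0}$-semistable.
\end{proof}

\begin{lem}\label{lem:normal}
Fix $k$ and let $p\gg0$. For a reduced divisor $D\in\lvert kH\rvert$ on
$X_p$ and a non-zero pure two dimensional $\oO_D$-module $U$, we have
\begin{align*}
\nu(J_DU(D))\ge\nu(U)-\tau k.
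\end{align*}
\end{lem}
\begin{proof}
Let $D_i\in\lvert k_iH\rvert$ be the components of $D$, and $\rho_i$ the
rank of $U$ on $D_i$. At the generic point of a curve $\Gamma\subset D$,
take a general linear combination $g$ of generators of $J_D$. Then
\begin{align*}
\length(U/J_DU)_{\Gamma}\le\length(U/gU)_{\Gamma}
=\sum_i\rho_i\length(\oO_{D_i,\Gamma}/g).
\end{align*}
We have $J_D\oO_{D_i}=J_{D_i}\cdot\oO_{D_i}(D_i-D)$. Summing over
$\Gamma$ and using Lemma~\ref{lem:jac}, we obtain
\begin{align*}
v_2(U/J_DU)\le\sum_i\rho_i\left(\frac{j(D_i)}{n}+k_i(k-k_i)\right)
\le(k+\tau k)v_1(U).
\end{align*}
The twist by $D$ increases $\nu$ by $k$, so the lemma follows.
\end{proof}

\subsection{Slopes of the Frobenius pull-back}
\begin{prop}\label{prop:measure}
Let $E$ be a slope stable sheaf on $X$ of rank $R$ with $c_1(E)=[H]$.
There is a compactly supported probability measure $\pi$ on $\mathbb{R}$
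with the following properties, where $a$ and $b$ are the minimum and the
maximum of its support.
\begin{enumerate}
\item[(i)] We have $v_2(E)=\int t\,d\pi$ and
$v_3(E)\le\frac23\int t^2\,d\pi$.
\item[(ii)] If $b>0$, then $\pi(\{b\})\ge2Rb$.
\item[(iii)] If $a<0$ and $h^0(E)=R+R'$ with $R'>0$, then
$\pi(\{a\})\ge2R'\lvert a\rvert$.
\item[(iv)] If $a<0<b$, then either $\pi(\{a\})\ge2\lvert a\rvert$, or
$\pi([a,t])\ge(t-a)/\tau$ for all $t\in[a,b)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G$ be the Frobenius pull-back of the reduction $E_p$ of $E$.
It is torsion free and slope semistable, it has $v_i(G)=p^iv_i(E)$,
and it carries the Cartier connection $\nabla$.
Put $\alpha=\lceil p^{2/3}\rceil$. Let $G_1,\ldots,G_N$ be the HN factors
of $G\in\bB_0$ for $\nu_{\alpha,0}$. Their slopes $t_1>\cdots>t_N$ are
finite, because $G$ is a torsion free sheaf. We set $x_i=v_1(G_i)$ and
$r_i=r(G_i)$, so that $\sum x_i=p$. The object $G_i$ is semistable along
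$(\beta_-(t_i),\beta_+(t_i))$, where
\begin{align*}
\beta_{\pm}(t)=t\pm\sqrt{t^2+\alpha^2}.
\end{align*}
Let $A(t)\subset G$ be the subobject made of the factors with
$t_i\ge t$. It is a torsion free sheaf, but $A(t)\to G$ need not be
injective in $\Coh(X_p)$. By (T1) we have
\begin{align}\label{basic}
x_i\ge2r_it_i,\quad\mu_{\min}(A(t))\ge2t,\quad
x_i\ge-2t_i\ \mbox{ if }\hH^{-1}(G_i)\ne0.
\end{align}

\begin{step}
Construction of $\pi$ and proof of (i).
\end{step}
We claim that $t_i=O(p)$. By (\ref{basic}) we have $t_1\le p/2$, and
$t_N\ge-p/2$ unless $G_N$ is a quotient sheaf of $G$. If $G_N$ is a sheaf
of positive rank, then $x_N\ge p/R$. The kernel of $G\to G_N$ has slopes
in $(0,p]$, so it has $v_2\le p^2/2$, and $t_N\ge-O(p)$ follows.
If $G_N$ is a torsion sheaf, it is pure and $G_N(mp)$ is globally
generated. So it contains $\oO_D(-mp)$ for some $D\in\lvert kH\rvert$
with $k\le p$, and $t_N\ge-mp-p/2$. This proves the claim.

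By (\ref{basic}), the positive terms of $\sum r_it_i$ add up to at most
$p/2$. On the other hand,
\begin{align*}
\sum_ir_it_i=Rt_N+\sum_{i<N}r(A(t_i))(t_i-t_{i+1})\ge Rt_N.
\end{align*}
Hence $\sum\lvert r_it_i\rvert=O(p)$. We apply Lemma~\ref{lem:weak} to
$G_i$ at the top of its semicircle. Using
$v_2(G_i)=t_ix_i+\alpha^2r_i/2$, it reads
\begin{align*}
v_3(G_i)\le\frac23x_it_i^2+\frac{\alpha^2}{6}(x_i+2r_it_i)
+C(x_i-r_it_i)^2.
\end{align*}
Summing over $i$, we obtain
\begin{align*}
p^2v_2(E)=\sum x_it_i+O(p^{4/3}),\quad
p^3v_3(E)\le\frac23\sum x_it_i^2+O(p^{7/3}).
\end{align*}
Let $\pi$ be a weak limit of the measures
$\sum(x_i/p)\delta_{t_i/p}$. Then (i) holds. We may also assume that
$t_1/p\to b'\ge b$ and $t_N/p\to a'\le a$.

\begin{step}
Proof of (ii).
\end{step}
For $t=O(p)$, the derivatives of $\beta_{\pm}$ are at least
$\alpha^2/(2t^2+2\alpha^2)$, which is bounded below by a positive multiple
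of $p^{-2/3}$. So there is $g=O(p^{2/3})$ such that $t_i-t_j\ge g$ implies
$\beta_{\pm}(t_i)-\beta_{\pm}(t_j)>2m$. Take $t\ge t_1-Rg$, and put
$A=A(t)$ and $B=G/A(t-g)\in\bB_0$. By (T1),
\begin{align*}
\Hom(A(-m),B)=\Hom(A(-2m),B)=0.
\end{align*}
Let $V$ be the kernel of a fixed surjection
$\oO(-m)^{\oplus}\to\Omega$. Since $b'>0$, (\ref{basic}) shows
$\mu_{\min}(A\otimes V(-m))>0$ for $p\gg0$. So there is no non-zero map
$A\otimes V(-m)\to\hH^{-1}(B)$, and $\Hom(A\otimes\Omega(-m),B)=0$
follows. The sheaf of principal parts $P^1(A)$ is an extension of $A$ by
$A\otimes\Omega$, so
\begin{align*}
\Hom(P^1(A)(-m),B)=0.
\end{align*}
For $\xi\in H^0(T_{X_p}(m))$, the composition of $A\to G$ with
$\nabla_{\xi}$ is a first order differential operator. It corresponds to a
linear map $P^1(A)(-m)\to G$, which must factor through $A(t-g)$.

Let $W(t)$ be the image of $A(t)$ in the generic fiber of $G$. We have
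shown that $\nabla W(t)\subset W(t-g)\otimes\Omega$. Since $W(t_1)\ne0$,
two consecutive terms of
\begin{align*}
W(t_1)\subset W(t_1-g)\subset\cdots\subset W(t_1-Rg)
\end{align*}
coincide. So some $W(t)$ in this chain is preserved by $\nabla$. By the
Cartier descent~\cite[Theorem~5.1]{Kat}, it comes from a non-zero
saturated subsheaf $E_0\subset E_p$. The image of $A(t)$ has positive
degree, and has full rank in the pull-back of $E_0$. So $v_1(E_0)\ge1$,
and $E_0=E_p$ by stability. Therefore
\begin{align}\label{surj}
A(t)\to G\ \mbox{ is generically surjective for }t\le t_1-Rg.
\end{align}
By (\ref{basic}), $v_1(A(t_1-Rg))\ge2R(t_1-Rg)$. In the limit we obtain
$\pi(\{b'\})\ge2Rb'$, so $b'=b$ and (ii) holds.

\begin{step}
Proof of (iii).
\end{step}
Let $G^{\dag}$ and $\pi^{\dag}$ be obtained in the same way from the sheaf
$E^{\dag}$ of Lemma~\ref{lem:dual}. The Frobenius morphism is flat, so we
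have an exact sequence in $\bB_0$
\begin{align}\label{seq:dag}
0\to G^{\dag}\to\widetilde G\to\oO^{\oplus(R+R')}[1]\to0.
\end{align}
By (T3), $\widetilde G$ is filtered by subobjects of
$\widetilde G_N,\ldots,\widetilde G_1$ with zero dimensional quotients.
So its HN factors have slopes $-t_i$ and $v_1=x_i$. For $F\in\bB_0$, put
\begin{align*}
\Phi_F(t)=\max_{A\subset F}
\left(v_2(A)-\frac{\alpha^2}{2}r(A)-tv_1(A)\right).
\end{align*}
Then $\Phi_{\widetilde G}(t)=\sum x_i\max\{-t_i-t,0\}$, and there is a
similar formula for $G^{\dag}$. The function $v_2-\alpha^2r/2$ is
non-negative on objects of $\bB_0$ with $v_1=0$. So (\ref{seq:dag}) gives
\begin{align*}
0\le\Phi_{\widetilde G}-\Phi_{G^{\dag}}\le(R+R')\alpha^2/2=o(p^2).
\end{align*}
Thus $\pi^{\dag}$ and the reflection of $\pi$ at the origin give the same
integral to each function $u\mapsto\max\{u-t,0\}$, and hence they are
equal. Now (iii) follows from (ii) for $E^{\dag}$.

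\begin{step}
Proof of (iv).
\end{step}
If $\limsup x_N/p\ge2\lvert a'\rvert$, then $a'=a$ and the first
alternative holds. So we assume that, for some $\delta>0$,
\begin{align}\label{thin}
x_N\le(2\lvert a'\rvert-\delta)p.
\end{align}
By (\ref{basic}) and (\ref{surj}), $G_N$ is a torsion quotient sheaf of
$G$. It is pure with $\nu_{\max}(G_N)=t_N$, and it is an
$\oO_{\widehat D}$-module for a divisor $\widehat D\in\lvert x_NH\rvert$
with the same support. Let $D\in\lvert kH\rvert$ be the reduced support.

Let $K_0\subset G$ be a subsheaf such that $G/K_0$ is pure with support
$D$. We define $K_{-1}=G$ and, for $j\ge0$,
\begin{align*}
K_{j+1}=\{s\in K_j:\nabla_{\xi}s\in K_j
\mbox{ for all local vector fields }\xi\}.
\end{align*}
Put $Q_j=K_j/K_{j+1}$. Then $\nabla$ induces linear injections
\begin{align}\label{second}
Q_j\hookrightarrow Q_{j-1}\otimes\Omega\hookrightarrow
Q_{j-1}(m)^{\oplus},\quad j\ge0.
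\end{align}
In particular the $Q_j$ are pure. At the generic point of a component of
$D$, a submodule of $G$ of finite colength which is preserved by $\nabla$
is a Frobenius pull-back, so its colength is divisible by $p$. Hence
$Q_j$ is non-zero on every component of $D$ as long as $v_1(G/K_j)<p$.
This shows $v_1(K_j)\le\max\{p-jk,0\}$.

Suppose that $t\le t_1-Rg$ and $\Hom(A(t),G/K_j)=0$. By (\ref{surj}), the
image of $A(t)$ has full rank in $K_j$, while the kernel of $A(t)\to G$
has $v_1\le0$. So $v_1(A(t))\le v_1(K_j)$, and
\begin{align}\label{mass}
0<v_1(A(t))\le p-jk.
\end{align}

We claim that $k$ is bounded. Otherwise we may assume $k\to\infty$. Take
$K_0=\ker(G\to G_N)$ and $j=\lceil p/k\rceil=o(p)$. By (\ref{second}),
$G/K_j$ is filtered by subsheaves of $G_N(im)^{\oplus}$ with
$0\le i\le j$. By (\ref{thin}) and Lemma~\ref{lem:torsion}, we have
$\Hom(A(0),G/K_j)=0$. This contradicts (\ref{mass}).

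We may thus assume that $k$ is constant. We next choose $K_0$ so that it
is preserved by the vector fields tangent to $D$. Put
$L_0=\ker(G\to G_N)$, and define $L_{j+1}\subset L_j$ in the same way as
$K_{j+1}\subset K_j$, but using only $\xi\in T_{X_p}(-\log D)$.
The sheaves $T_{X_p}(-\log D)$ form a bounded family, so a fixed twist of
them is globally generated. As in (\ref{second}), we see that $G/L_R$ is
pure and
\begin{align}\label{LR}
\nu_{\max}(G/L_R)\le t_N+O(1).
\end{align}
All the $L_j$ contain $G(-\widehat D)$, so they stabilize at some
$L_{\infty}$. We have $L_R=L_{\infty}$, by an argument of
G\'erard-Levelt~\cite{GL}. Indeed, localize at the generic point of a
component of $D$, with local equation $f$. The spaces
\begin{align*}
V_j=(L_j\cap f^{-1}L_{\infty})/L_{\infty}
\end{align*}
have dimension at most $R$ over the residue field, and $V_{j+1}$ consists
of the elements of $V_j$ whose logarithmic derivatives lie in $V_j$.
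So the $V_j$ decrease strictly until they reach their final value, which
is zero. Hence $V_R=0$, and $L_R=L_{\infty}$.

Now take $K_0=L_R$. Choose coordinates $(f,y_1,y_2)$ at the generic point
of a component of $D$. If $K_j$ is preserved by $f\partial_f$,
$\partial_{y_1}$ and $\partial_{y_2}$, then there
\begin{align*}
K_{j+1}=\{s\in K_j:\nabla_{\partial_f}s\in K_j\}.
\end{align*}
This module contains $fK_j$, and it is preserved by the same three vector
fields since $\nabla$ is flat. So for all $j\ge0$ the sheaf $K_j$ is
preserved by $T_{X_p}(-\log D)$, and $Q_j$ is an $\oO_D$-module.
For $j\ge1$, the map $T_{X_p}\otimes Q_j\to Q_{j-1}$ given by
(\ref{second}) therefore factors through $J_D(D)\otimes Q_j$. By purity it
induces a map $J_DQ_j(D)\to Q_{j-1}$, which is injective because it is so
at the generic points. Applying Lemma~\ref{lem:normal} to the subsheaves
of $Q_j$, we obtain $\nu_{\max}(Q_j)\le\nu_{\max}(Q_{j-1})+\tau k$.
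Together with (\ref{second}) and (\ref{LR}), this gives
\begin{align*}
\nu_{\max}(Q_j)\le t_N+j\tau k+O(1),
\end{align*}
uniformly in $j$. Lemma~\ref{lem:torsion} applies to $Q_j$ for $j\ge0$
since $k<2\alpha$, and to the $\oO_{\widehat D}$-module $G/K_0$ by
(\ref{thin}). So $\Hom(A(t),G/K_j)=0$ for $t>t_N+j\tau k+O(1)$.
Taking the limit of (\ref{mass}), we obtain
\begin{align*}
\pi((t,b])\le1-\frac{t-a'}{\tau},\quad a'\le t<b.
\end{align*}
Hence $a'=a$ and the second alternative holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Suppose that $E$ violates (\ref{ineq:conj}). Then
$\chi=\chi(E)\ge\ch_3(E)>0$. The universal extension
\begin{align*}
0\to\Ext^1(E,\oO_X)^{\vee}\otimes\oO_X\to E'\to E\to0
\end{align*}
is slope stable by~\cite[Lemma~2.1]{Tod}. Let $R\ge r(E)$ be its rank.
We have $H^2(E')^{\vee}=\Ext^1(E',\oO_X)=0$, so
$\chi=\chi(E')\le h^0(E')$.

Let $\pi$, $a$, $b$ be given by Proposition~\ref{prop:measure} for $E'$.
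We set
\begin{align*}
s=-a,\quad u_+=\int_{t>0}t\,d\pi,\quad
u_-=\int_{t<0}\lvert t\rvert\,d\pi,\quad I=\frac{6\ch_3(E)}{n}.
\end{align*}
Then $u_+-u_-=v_2(E)>0$, so $b>0$, and $b\le1/(2R)$ by (ii). If $a\ge0$,
then (i) gives $v_3(E)\le\frac23bv_2(E)\le v_2(E)/(3R)$, contrary to our
assumption. So $s>0$, and
\begin{align}\label{two}
0<\frac2R(u_+-u_-)\le I\le4(bu_++su_-).
\end{align}
We use (iii) if $h^0(E')>R$, and (iv) otherwise. This leaves the
following two cases.

\begin{case}
There is an integer $R'\ge1$ with $R+R'\ge\chi$ and
$\pi(\{a\})\ge2R's$.
\end{case}
Put $N=R+R'$, and define $P,Q>0$ by $u_+=RP^2/2$ and $u_-=R'Q^2/2$.
From $u_+\ge b\,\pi(\{b\})\ge2Rb^2$ we get $b\le P/2$. Hence
$\pi((0,b])\ge u_+/b\ge RP$. In the same way $s\le Q/2$ and
$\pi([a,0))\ge R'Q$. With (\ref{two}), this gives
\begin{align*}
RP+R'Q\le1,\quad 0<P^2-\frac{R'}{R}Q^2\le I\le RP^3+R'Q^3.
\end{align*}
It follows that $R'Q^2(Q+1/R)\ge P^2(1-RP)\ge P^2R'Q$, that is,
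\begin{align}\label{PQ}
RP^2\le RQ^2+Q.
\end{align}
We claim that $RP^2<1/N$. Otherwise $RP\ge\rho$, where $\rho=\sqrt{R/N}$.
Then $Q\le(1-\rho)/R'=1/(N(1+\rho))$, and (\ref{PQ}) yields the
contradiction
\begin{align*}
RP^2\le\frac{1+\rho+\rho^2}{N(1+\rho)^2}<\frac1N.
\end{align*}
So $R'Q^2<RP^2<1/N$, and
\begin{align*}
I\le\frac{P+Q}{N}\le2N^{-3/2}.
\end{align*}
We also have $I\le2/(3N)$. If $N\ge4$, then $P,Q<1/2$ and $RP+R'Q\le1$
imply $P+Q\le2/3$, which is enough. The other cases are as follows, where
each bound for $I$ is increasing in $P$ on the given range, and the first
bound for $P$ comes from (\ref{PQ}):
\begin{align*}
\begin{array}{lll}
(R,R')=(1,1): & P\le2/3, & I\le P^3+\min\{P,1-P\}^3\le1/3,\\[2pt]
(R,R')=(1,2): & P<3^{-1/2}, &
I\le P^3+2\min\{P,\frac{1-P}{2}\}^3<2/9,\\[2pt]
(R,R')=(2,1): & P<6^{-1/2}, & I\le2P^2(1-P)<2/9.
\end{array}
\end{align*}
Since $\chi\le N$, we obtain $9\chi\ch_3(E)\le n$ and
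$2\chi^{3/2}\ch_3(E)\le n$. So (\ref{ineq:main}) holds.

\begin{case}
We have $R\ge\chi$, and $\pi([a,t])\ge(t+s)/\tau$ for $a\le t<b$.
\end{case}
Put $z=1-(b+s)/\tau$ and $\epsilon=(4R\tau)^{-1/2}$. Then
$2Rb\le\pi(\{b\})\le z$, and
\begin{align}\label{uplus}
u_+=\int_0^b\pi((t,b])\,dt\le bz+\frac{b^2}{2\tau}
\le(1+\epsilon^2)\frac{z^2}{2R}.
\end{align}
By (\ref{two}), we have
\begin{align}\label{Iz}
I\le4(b+s)u_+\le\frac{2\tau}{R}(1+\epsilon^2)(1-z)z^2.
\end{align}
As $(1-z)z^2\le4/27$ and $\tau(1+\epsilon^2)\le9/4+3/n$, we obtain
$9\chi\ch_3(E)\le n+4/3$. The left hand side lies in $\frac12\mathbb{Z}$,
so it is at most $n+1$. This proves (\ref{ineq:main}) if $\chi\le20$.

Suppose that $\chi\ge21$, so that $\kappa=2\epsilon(1+2\epsilon)<1/2$.
We have
\begin{align*}
\frac{s^2}{2\tau}\le\int_a^0\pi([a,t])\,dt=u_-<u_+.
\end{align*}
By (\ref{uplus}), $s\le2\tau\epsilon(1+\epsilon)z$. Also
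$b\le z/(2R)=2\tau\epsilon^2z$. Hence $1-z\le\kappa z$, so
$z\ge1/(1+\kappa)>2/3$ and
\begin{align*}
(1-z)z^2\le\frac{\kappa}{(1+\kappa)^3}\le\frac{2\epsilon}{(1+2\epsilon)^2}.
\end{align*}
Now (\ref{Iz}) gives $I\le4\tau\epsilon/R=2\sqrt{\tau}R^{-3/2}$. Therefore
\begin{align*}
2\chi^{3/2}\ch_3(E)\le\frac23\sqrt{2n^2+3n}\le n+1,
\end{align*}
and (\ref{ineq:main}) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Suppose that $E$ violates (\ref{ineq:conj}). By (\ref{RR}) we have
$\ch_3(E)\equiv n/6$ modulo $\mathbb{Z}$, so $\ch_3(E)\ge1/6$.
Theorem~\ref{thm:main} gives
\begin{align*}
c<\chi(E)\le\min\left\{\frac23(n+1),\ (3n+3)^{2/3}\right\}.
\end{align*}
By (\ref{RR}), this is incompatible with (\ref{assum}).

If $3\le n\le6$, then $\ch_3(E)\ge n/6$, and $9n/6>n+1$ contradicts
(\ref{ineq:main}). If $n\le2$, then $\ch_2(E)H\in n/2+\mathbb{Z}$ and the
classical BG inequality force $r(E)=1$ and $\ch_2(E)H=n/2$. So $E=I_Z(1)$
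for a finite subscheme $Z$, and (\ref{ineq:conj}) holds.

Finally, (\ref{toda1}) implies (\ref{assum}) for $n\ge7$. For $n=7$ this
uses that $\dim\lvert H\rvert$ is an integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If (\ref{ineq:conj}) fails, then $\chi(E)\ge\ch_3(E)>0$, and
(\ref{ineq:main}) gives $2\ch_3(E)^{5/2}\le n+1\le2n$. For a subscheme
$C$ of degree $d$ and arithmetic genus $g$, we apply the result to
$E=I_C(1)$, which has $\ch_2(E)H=n/2-d$ and $\ch_3(E)=n/6-d+g-1$.
\end{proof}

\begin{rmk}\label{rmk:ex}
Let $\theta\in(0,1]$ be congruent to $n/6$ modulo $\mathbb{Z}$.
By Theorem~\ref{thm:main}, Conjecture~\ref{conj} also holds whenever
$9\theta(\theta+c)>n+1$. This applies when $(H^3,c_2(X)H)$ is one of
\begin{align*}
(8,56),\ (9,54),\ (12,60),\ (16,64),\ (42,84).
\end{align*}
These values include the complete intersections of type $(2,4)$ and
$(2,2,3)$, which were left open in~\cite{Tod}, and the Calabi-Yau linear
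sections of $\mathrm{Gr}(2,7)$ and $\mathrm{Gr}(3,6)$. On the other hand,
for the value $(25,70)$ our result does not exclude a counterexample with
$\ch_3(E)=1/6$.
\end{rmk}

\begin{rmk}
When $a<0$, the proof of Theorem~\ref{thm:main} only uses (\ref{two}), so
it also applies if (\ref{ineq:conj}) is an equality. When $a\ge0$, the
equality forces $R=r(E)$ and $\pi=\delta_{1/(2R)}$. So in the situation of
Corollary~\ref{cor:exact}, the equality in (\ref{ineq:conj}) occurs only if
$E$ attains the equality in the classical BG inequality.
\end{rmk}

\section{Proof of Theorem~\ref{thm:counter}}
\subsection{A toric variety}
For a positive integer $N$, we set $M=N^2$. Let $e_1,\ldots,e_5$ be the
standard characters of $T=(\mathbb{C}^*)^5$, and put $h=\sum e_i$ and
$\eta_i=e_i-h/5$. Let $T$ act on $\mathbb{C}^{15}$ so that the coordinates
$x_{i0}$, $x_{i1}$, $x_{i2}$ for $1\le i\le5$ have the weights
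\begin{align*}
(5N^3+1)e_i-N^3h,\quad e_i+Mh,\quad e_i+(M+1)h.
\end{align*}
The weight of $x_{ij}$ is a positive multiple of $\eta_i+m_jh$, where
\begin{align*}
m_0=\frac{1}{5(5N^3+1)},\quad m_1=M+\frac15,\quad m_2=M+\frac65.
\end{align*}
The only linear relation among the $\eta_i$ is $\sum\eta_i=0$. So $h$ lies
in the cone spanned by a set of these weights if and only if every index
$i$ occurs, and then it lies in the interior. Hence the stable and the
semistable loci for $h$ are both $U=(\mathbb{C}^3\setminus\{0\})^5$.
As all $m_j$ are positive, $Y=U/T$ is a projective simplicial toric variety
of dimension ten, on which $h$ is ample. The alternating group $A_5$
permutes the indices $i$, so $\Gamma=T\rtimes A_5$ acts on $U$.

\begin{lem}\label{lem:free}
The action of $\Gamma$ on $U$ is free outside a closed invariant subset of
codimension at least four.
\end{lem}
\begin{proof}
We may restrict to points $x$ with at most three vanishing coordinates.
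Then $x_{i1}x_{i2}\ne0$ for some $i$. If $t\in T$ fixes $x$, this gives
$h(t)=1$. At least four indices $i$ have $(x_{i1},x_{i2})\ne(0,0)$, and
$e_i(t)=1$ for them. So $t=1$.

Suppose that $(t,\sigma)$ fixes $x$, where $1\ne\sigma\in A_5$. Then
$\sigma$ has $\gamma\le3$ orbits. Following a non-zero ratio
$x_{i2}/x_{i1}$ around its orbit, we see that $h(t)$ lies in a fixed finite
set. Then the product of the $e_i(t)$ over each orbit also lies in a fixed
finite set. So $t$ depends on at most $5-\gamma$ parameters, and given $t$,
the point $x$ depends on at most $3\gamma$ parameters. Such points form a
set of dimension at most $5+2\gamma\le11$.
\end{proof}

\begin{lem}\label{lem:int}
As $N\to\infty$, the intersection numbers on $Y$ satisfy
\begin{align*}
\frac{e_1^2h^8}{h^{10}}\to\frac1{25},\quad
\frac{e_1^3h^7}{h^{10}}\to+\infty.
\end{align*}
\end{lem}
\begin{proof}
By the Stanley-Reisner presentation, $H^*(Y,\mathbb{R})$ is the quotient of
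$\mathbb{R}[h,\eta_1,\ldots,\eta_5]$ by $\sum\eta_i$ and the five cubics
$\prod_j(\eta_i+m_jh)$. Let $g$ be the convolution on $[0,\infty)$ of
$e^{-m_1t/M}$ and $e^{-m_2t/M}$, and let $\varphi$ be the convolution of
$g$ and $e^{-m_0t/M}$. Then
\begin{align*}
\prod_j\left(M\frac{d}{dt}+m_j\right)\varphi=0,\quad
\varphi(0)=\varphi'(0)=0,\quad 0\le\varphi\le1.
\end{align*}
Define a linear form on the polynomials of degree ten by
\begin{align*}
\ell\left(h^{k_0}\eta_1^{k_1}\cdots\eta_5^{k_5}\right)
=\int_0^{\infty}\prod_{i=1}^5M^{k_i}\varphi^{(k_i)}(t)\,dt.
\end{align*}
It kills the multiples of the cubics by the differential equation.
On the product of $\sum\eta_i$ and a monomial of degree nine, the integrand
is a derivative. The boundary term at $t=0$ vanishes, since $k_i\le1$ for
some $i\ge1$. As $\ell(h^{10})>0$, the form $\ell$ is a positive multiple
of the intersection form.

Put $\xi=\eta_1+m_0h$ and $\psi(t)=1-(1+t)e^{-t}$. As $N\to\infty$, the
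functions $\varphi,g,g',g''$ converge pointwise to
$\psi,\psi',\psi'',\psi'''$, and the last three are uniformly
$O(e^{-t/2})$. So for $k=1,2,3$,
\begin{align*}
\frac{\ell(\xi^kh^{10-k})}{M^k}
=\int_0^{\infty}\varphi^4\left(\frac{d}{dt}+\frac{m_0}{M}\right)^{k-1}g\,dt
\ \longrightarrow\ \int_0^{\infty}\psi^4\psi^{(k)}\,dt.
\end{align*}
The limit is $1/5$ for $k=1$. For $k=3$ it is
$6\int\psi^2(\psi')^3dt>0$, by two integrations by parts. By symmetry
$\eta_1h^9=0$, so $\xi h^9/h^{10}=m_0$. Since $m_0M\to0$ and
$m_0M^2\to\infty$, we obtain $\xi^2h^8/h^{10}\to0$ and
$\xi^3h^7/h^{10}\to+\infty$. The lemma follows from
$e_1=\xi+(1/5-m_0)h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
\begin{proof}
Let $Z=Y/A_5$, which is a normal projective variety. Let
$U^{\circ}\subset U$ be the complement of the subset in
Lemma~\ref{lem:free}. Then $Z^{\circ}=U^{\circ}/\Gamma$ is smooth, and
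$\dim(Z\setminus Z^{\circ})\le6$. The complement of $U^{\circ}$ in
$\mathbb{C}^{15}$ has codimension at least two, and $A_5$ is perfect. So
\begin{align*}
\Cl(Z)=\Pic(Z^{\circ})=\Hom(\Gamma,\mathbb{C}^*)=\mathbb{Z}h.
\end{align*}
Let $X\subset Z$ be the intersection of seven general very ample divisors.
It is a smooth 3-fold contained in $Z^{\circ}$. By~\cite{RS}, the class
group of a normal complex projective variety of dimension at least four
restricts isomorphically to a general member of a very ample linear system.
Applying this seven times, we obtain $\Pic(X)=\mathbb{Z}[H]$, where
$H=h|_X$.

The sum of the characters $e_1,\ldots,e_5$ is a representation of $\Gamma$
with determinant $h$. It defines a vector bundle $E$ of rank five on $X$
with $c_1(E)=[H]$. The preimage of $X$ in $Y$ is \'etale over $X$, and the
pull-back of $E$ to it is a direct sum of five line bundles of the same
slope. So $E$ is slope semistable, and it is slope stable because $c_1(E)$
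generates $\Pic(X)$. The classical BG inequality gives
$\ch_2(E)H\le H^3/10$. The preimage of $X$ has class proportional to $h^7$,
so Lemma~\ref{lem:int} shows
\begin{align*}
\frac{\ch_2(E)H}{H^3}=\frac52\cdot\frac{e_1^2h^8}{h^{10}}\to\frac1{10},
\quad
\frac{\ch_3(E)}{H^3}=\frac56\cdot\frac{e_1^3h^7}{h^{10}}\to+\infty.
\end{align*}
Thus $(X,E)$ has the required properties for $N\gg0$.
\end{proof}

\end{document}
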